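\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\sol}[1]{\mathit{sol}({#1})}
\newcommand{\interval}[1]{\underline{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}
\newcommand{\redge}[1]{\overset{#1}{\Longrightarrow}}

\title{Fixpoint Games via Descent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Systems of least and greatest fixpoint equations underlie many verification
  methods. Baldan, K\"onig, Mika-Michalski and Padoan showed that, over a
  continuous lattice, the solution of such a system is characterised by a
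  parity game. We give a short, self-contained proof of their theorem. An
  induction on the number of equations shows that every system over a
  complete lattice has a \emph{descent graph}, a notion that mentions neither
  players nor a basis. The existential player wins by following the graph of
  the system, and the universal player wins by following the graph of the
  order-dual system. The same construction provides positional strategies and
  covers the variant of the game for arbitrary complete lattices.
\end{abstract}

\section{Introduction}

Model-checking the $\mu$-calculus, analysing the data flow of a program and
computing a behavioural equivalence can all be phrased as solving a system of
monotone equations over a lattice, where each equation asks for a least or a
greatest fixpoint. The solution is defined by a recursion that eliminates one
variable at a time. This recursion is awkward to reason about, and one often
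prefers a description in terms of a parity game.

Baldan, K\"onig, Mika-Michalski and Padoan~\cite{BKMP} found such a
description for all continuous lattices. According to their main
theorem~\cite[Theorem~4.8]{BKMP}, a basis element $b$ lies below the $i$-th
component of the solution exactly when the existential player wins the
\emph{fixpoint game} from the position $(b,i)$. The theorem has since been
used for quasipolynomial algorithms~\cite{HS}, for local algorithms and an
extension to all complete lattices~\cite{BKP}, and for solving first-order
fixpoint logics~\cite{KU}.

These works invoke the theorem of~\cite{BKMP}, and the original proof is the
only one we know at this level of generality. It introduces $\mu$- and
$\nu$-approximants of the solution, attaches a vector of ordinals to each of
them and compares such vectors in truncated lexicographic orders. After three
lemmas on approximants, it proves a descent lemma for one player and an ascent
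lemma for the other. Each of these has separate cases for successor ordinals,
limit ordinals and fixpoints of the opposite kind, and is followed by an
argument about infinite plays. The two halves look alike, but one is not
simply the order dual of the other: the rules of the game are asymmetric, and
the dual of a continuous lattice need not be continuous.

We observe that the work in both halves is done by a single statement about
\emph{complete} lattices, a class which is closed under duality. It says that
the solution is a vertex of a graph in which every component of a vertex is a
join over its successors, and every infinite path satisfies the parity
condition. Once the ordinal vectors are left out, this statement follows by a
short induction from the definition of the solution. The game enters only in
the final step.

In summary, the paper offers the following.
\begin{itemize}
\item A proof of the theorem of~\cite{BKMP} in full generality, including the
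  winning strategy of the universal player and completeness over arbitrary
  complete lattices. It consists of one construction (Lemma~\ref{le:graph}),
  three elementary lemmas, and one paragraph for each player. The only result
  that we quote is the Knaster--Tarski theorem.
\item Direct proofs, from the same construction, of two known complements:
  the game characterisation of~\cite{BKP} and the existence of positional
  winning strategies.
\end{itemize}

The paper is organised as follows. In \S\ref{sec:prelim} we collect two facts
about lattices. In \S\ref{sec:systems} we recall systems of equations and
build their descent graphs. In \S\ref{sec:games} we prove the theorem and then
its complements. In \S\ref{sec:conclusion} we discuss the origins of the ideas
involved.

\section{Preliminaries on Ordered Structures}
\label{sec:prelim}

Throughout, $(L,\sqsubseteq)$ is a complete lattice with least element $\bot$,
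and $L^{\op}$ is the same set with the order reversed. We write
$\interval{m}=\{1,\dots,m\}$. Tuples $\vec{a}=(a_1,\dots,a_m)$ and functions
are ordered pointwise. By the Knaster--Tarski theorem~\cite{Tarski}, a
monotone $g\colon L\to L$ has least and greatest fixpoints
\[
  \mu g=\bigsqcap\{l\mid g(l)\sqsubseteq l\},
  \qquad
  \nu g=\bigsqcup\{l\mid l\sqsubseteq g(l)\}.
\]
These formulae show that $\mu g$ and $\nu g$ depend monotonically on $g$.

A \emph{chain} is a totally ordered, possibly empty, subset of $L$. A set is
\emph{directed} if it is non-empty and contains an upper bound for any two of
its elements. We say that $x$ is \emph{way-below} $l$, written $x\ll l$, if
every directed $D$ with $l\sqsubseteq\bigsqcup D$ contains some
$d\sqsupseteq x$. The lattice is \emph{continuous}~\cite{Scott} if
$l=\bigsqcup\{x\mid x\ll l\}$ for all $l$. A \emph{basis} is a set
$B_L\subseteq L$ with $l=\bigsqcup\{b\in B_L\mid b\sqsubseteq l\}$ for all
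$l$. As in~\cite{BKMP}, we fix an arbitrary basis with $\bot\notin B_L$.

\begin{lemma}[way-below]
  \label{le:way-below}
  \leavevmode
  \begin{enumerate}
  \item If $b\in B_L$ and $b\ll\bigsqcup D$ for a chain $D$, then
    $b\sqsubseteq d$ for some $d\in D$.
  \item If $L$ is continuous and $l\not\sqsubseteq l'$, then some $b\in B_L$
    satisfies $b\ll l$ and $b\not\sqsubseteq l'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The set $D\cup\{\bot\}$ is directed and has the same join as $D$, and
  $b\not\sqsubseteq\bot$.

  (2) By continuity there is $x\ll l$ with $x\not\sqsubseteq l'$, and hence a
  basis element $b\sqsubseteq x$ with $b\not\sqsubseteq l'$. From
  $b\sqsubseteq x\ll l$ we get $b\ll l$.
\end{proof}

The second fact is the usual transfinite iteration~\cite{CC}, stated so as to
cover both kinds of fixpoint. Ordinals occur nowhere else in the proof.

\begin{lemma}[iteration]
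  \label{le:iteration}
  Let $g\colon L\to L$ be monotone and $\eta\in\{\mu,\nu\}$. Let $\prec$ stand
  for the strict order $\sqsubset$ if $\eta=\mu$, and for $\sqsubseteq$ if
  $\eta=\nu$. There is a well-ordered chain $C\subseteq L$ containing $\eta g$
  such that
  \[
    y=\bigsqcup\{g(z)\mid z\in C,\ z\prec y\}
    \qquad\text{for all }y\in C.
  \]
\end{lemma}

\begin{proof}
  For $\eta=\nu$ take $C=\{\nu g\}$. For $\eta=\mu$ define
  $y_\alpha=\bigsqcup_{\beta<\alpha}g(y_\beta)$ for every ordinal $\alpha$.
  This sequence is non-decreasing and, by induction, bounded by $\mu g$. As
  $L$ is a set, there is a least $\gamma$ with $y_{\gamma+1}=y_\gamma$. Then
  $g(y_\gamma)\sqsubseteq y_\gamma$, so $y_\gamma=\mu g$. The sequence is
  strictly increasing up to $\gamma$, hence
  $C=\{y_\alpha\mid\alpha\le\gamma\}$ is as required.
\end{proof}

\section{Fixpoint Equations: Solutions and Descent Graphs}
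\label{sec:systems}

We first recall the solution of a system, following~\cite{BKMP}, and then
attach a graph to it. In this section $L$ is any complete lattice.

\subsection{Systems of Fixpoint Equations}

\begin{definition}[system, solution]
  \label{de:solution}
  A \emph{system} $E$ over $L$ is a list of $m\ge0$ equations
  $x_i=_{\eta_i}f_i(x_1,\dots,x_m)$, with $f_i\colon L^m\to L$ monotone and
  $\eta_i\in\{\mu,\nu\}$. We call $i$ a \emph{$\mu$-index} or a
  \emph{$\nu$-index} according to $\eta_i$. For $m>0$ and $y\in L$, the system
  $E[x_m:=y]$ consists of the first $m-1$ equations, with $y$ in place of
  $x_m$.

  The \emph{solution} $\sol{E}\in L^m$ is the empty tuple if $m=0$. Otherwise
  we put
  \[
    \vec{s}(y)=\sol{E[x_m:=y]},\qquad
    g(y)=f_m(\vec{s}(y),y),\qquad
    \sol{E}=(\vec{s}(\eta_m g),\,\eta_m g).
  \]
  The \emph{dual system} $E^{\op}$ is the system over $L^{\op}$ with the same
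  functions $f_i$ and with $\mu$ and $\nu$ exchanged.
\end{definition}

\begin{lemma}[properties of the solution]
  \label{le:solution}
  For every system $E$:
  \begin{enumerate}
  \item $\vec{u}=\sol{E}$ is well defined and depends monotonically on
    $f_1,\dots,f_m$;
  \item $u_i=f_i(\vec{u})$ for all $i\in\interval{m}$;
  \item $\sol{E^{\op}}=\vec{u}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $m$, the case $m=0$ being trivial.

  (1) By induction $\vec{s}(y)$ is defined and is monotone in $y$ and in the
  $f_i$. The same then holds for $g(y)$. Thus $\eta_m g$ exists, and both
  $\eta_m g$ and $\vec{s}(\eta_m g)$ are monotone in the $f_i$.

  (2) We have $u_m=g(u_m)=f_m(\vec{u})$. For $i<m$, apply the inductive
  hypothesis to $E[x_m:=u_m]$.

  (3) By induction $E$ and $E^{\op}$ give rise to the same $\vec{s}$, hence to
  the same $g$. Reversing the order exchanges the least and the greatest
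  fixpoint of $g$.
\end{proof}

\subsection{Descent Graphs}

\begin{definition}[descent graph]
  \label{de:graph}
  A \emph{descent graph} for $E$ is a directed graph with a vertex set
  $A\subseteq L^m$ and edges $\vec{a}\edge{i}\vec{a}'$ labelled by indices
  $i\in\interval{m}$, such that:
  \begin{itemize}
  \item[(D1)] for all $\vec{a}\in A$ and $i\in\interval{m}$, the set
    $\{f_i(\vec{a}')\mid\vec{a}\edge{i}\vec{a}'\}$ is a chain with join $a_i$;
  \item[(D2)] on every infinite path, the highest label that occurs infinitely
    often is a $\nu$-index.
  \end{itemize}
\end{definition}

The next lemma is the core of the proof. The graph for $m$ equations is a
stack of graphs for $m-1$ equations, one layer for each element of the chain
given by Lemma~\ref{le:iteration}.

\begin{lemma}[existence of descent graphs]
  \label{le:graph}
  Every system $E$ over a complete lattice has a descent graph with $\sol{E}$
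  among its vertices.
\end{lemma}

\begin{proof}
  We use induction on $m$. For $m=0$ take the empty tuple and no edges.

  For $m>0$, let $\vec{s}$ and $g$ be as in Definition~\ref{de:solution}, and
  let $C$ and $\prec$ be given by Lemma~\ref{le:iteration} for $g$ and
  $\eta_m$. For each $y\in C$, the inductive hypothesis provides a descent
  graph $A_y$ for $E[x_m:=y]$ that contains $\vec{s}(y)$. Take the vertex set
  $A=\{(\vec{a},y)\mid y\in C,\ \vec{a}\in A_y\}$, which contains
  $\sol{E}=(\vec{s}(\eta_m g),\eta_m g)$, and the edges
  \begin{align*}
    (\vec{a},y)&\edge{i}(\vec{a}',y)
      &&\text{whenever $\vec{a}\edge{i}\vec{a}'$ in $A_y$ (so $i<m$),}\\
    (\vec{a},y)&\edge{m}(\vec{s}(z),z)
      &&\text{whenever $z\in C$ and $z\prec y$.}
  \end{align*}

  For $i<m$, condition (D1) at $(\vec{a},y)$ is inherited from $A_y$. For
  $i=m$, the set in question is $\{g(z)\mid z\in C,\ z\prec y\}$. It is a
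  chain because $g$ is monotone, and its join is $y$ by the choice of $C$.

  For (D2), consider an infinite path. If the label $m$ occurs finitely often,
  a tail of the path stays in one layer $A_y$, where (D2) holds. Otherwise the
  last components yield an infinite sequence $y_0\succ y_1\succ\cdots$ in $C$.
  Since $C$ is well-ordered, $\prec$ cannot be the strict order, so
  $\eta_m=\nu$.
\end{proof}

\begin{example}
  Over $[0,1]$, consider the system
  \[
    x_1=_\mu \tfrac12(x_1+x_2),\qquad x_2=_\nu x_1 .
  \]
  Here $\vec{s}(y)=g(y)=y$, so the solution is $(1,1)$ and there is a single
  layer. Its vertices are the pairs $(t,1)$ with
  $t\in\{0,\frac12,\frac34,\frac78,\dots\}\cup\{1\}$. The edges are
  $(t,1)\edge{1}(t',1)$ for $t'<t$, and $(t,1)\edge{2}(1,1)$. An infinite path
  cannot keep decreasing $t$, so it uses the label $2$ infinitely often.
\end{example}

\section{Fixpoint Games}
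\label{sec:games}

In this section we read winning strategies for both players off descent
graphs.

\subsection{Definition of the Game}

\begin{definition}[fixpoint game~\cite{BKMP}]
  The \emph{fixpoint game} of a system $E$ of $m$ equations is played by
  $\exists$ and $\forall$ according to the following rules.
  \begin{center}
    \begin{tabular}{l|c|l}
      Position & Player & Moves\\ \hline
      $(b,i)\in B_L\times\interval{m}$ & $\exists$ &
        any $\vec{l}\in L^m$ with $b\sqsubseteq f_i(\vec{l})$\\
      $\vec{l}\in L^m$ & $\forall$ &
        any $(b',j)\in B_L\times\interval{m}$ with $b'\ll l_j$
    \end{tabular}
  \end{center}
  A player who cannot move loses. An infinite play is won by $\exists$ if the
  highest index occurring infinitely often in her positions is a $\nu$-index,
  and by $\forall$ otherwise.
\end{definition}

A strategy may depend on the whole play so far. It is \emph{positional} if it
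depends on the current position only.

\subsection{Correctness and Completeness}

\begin{theorem}[correctness and completeness~\cite{BKMP}]
  \label{th:main}
  Let $E$ be a system of $m$ equations over a complete lattice $L$, with
  solution $\vec{u}$. Let $b\in B_L$ and $i\in\interval{m}$.
  \begin{enumerate}
  \item If $b\sqsubseteq u_i$, then $\exists$ has a winning strategy from
    $(b,i)$.
  \item If $L$ is continuous and $b\not\sqsubseteq u_i$, then $\forall$ has a
    winning strategy from $(b,i)$.
  \end{enumerate}
  In particular, over a continuous lattice, $b\sqsubseteq u_i$ if and only if
  $\exists$ has a winning strategy from $(b,i)$.
\end{theorem}

\begin{proof}
  (1) Take a descent graph for $E$ containing $\vec{u}$. Player $\exists$ only
  plays vertices of this graph. She opens with $\vec{u}$, which is legal since
  $b\sqsubseteq u_i=f_i(\vec{u})$. Suppose that she has played $\vec{a}$ and
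  $\forall$ answers $(b',j)$, so that $b'\ll a_j$. By (D1) and
  Lemma~\ref{le:way-below}(1) there is an edge $\vec{a}\edge{j}\vec{a}'$ with
  $b'\sqsubseteq f_j(\vec{a}')$, and she plays $\vec{a}'$. Thus she is never
  stuck. In an infinite play her moves form a path labelled by the indices
  that $\forall$ chooses, so she wins by (D2).

  \smallskip

  (2) Take a descent graph for $E^{\op}$ containing $\sol{E^{\op}}=\vec{u}$.
  In terms of $L$ and $E$, its vertices satisfy
  \begin{equation}
    \label{eq:meet}
    a_j=\bigsqcap\{f_j(\vec{a}')\mid\vec{a}\edge{j}\vec{a}'\},
  \end{equation}
  and on each infinite path the highest label occurring infinitely often is a
  $\mu$-index. Player $\forall$ remembers a vertex $\vec{a}$ and ensures that
  $c\not\sqsubseteq f_k(\vec{a})$ whenever the position is $(c,k)$. At the
  start this holds for $\vec{a}=\vec{u}$. Suppose that $\exists$ moves from
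  $(c,k)$ to $\vec{l}$, so that $c\sqsubseteq f_k(\vec{l})$. Since $f_k$ is
  monotone, $l_j\not\sqsubseteq a_j$ for some $j$. By
  Lemma~\ref{le:way-below}(2) there is a basis element $b'\ll l_j$ with
  $b'\not\sqsubseteq a_j$, and by~\eqref{eq:meet} there is an edge
  $\vec{a}\edge{j}\vec{a}'$ with $b'\not\sqsubseteq f_j(\vec{a}')$. He plays
  $(b',j)$ and remembers $\vec{a}'$. Thus he is never stuck. In an infinite
  play the remembered vertices form a path labelled by the indices that he
  chooses, so he wins.

  \smallskip

  The last assertion follows because the players cannot both have winning
  strategies from the same position.
\end{proof}

This completes the proof of the main theorem. Continuity was used just once,
to find $b'$ in part~(2), and it was required of $L$ only, never of $L^{\op}$.

\subsection{Two Complements}

The \emph{powerset game} of~\cite{BKP} changes the rules as follows. From
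$(b,i)$, player $\exists$ chooses sets $X_1,\dots,X_m\subseteq B_L$ with
$b\sqsubseteq f_i(\bigsqcup X_1,\dots,\bigsqcup X_m)$, and $\forall$ answers
with any $(b',j)$ such that $b'\in X_j$. In~\cite{BKP} this game is analysed
by combining Theorem~\ref{th:main} with a theory of abstraction. Descent
graphs handle it directly.

\begin{proposition}[powerset game~\cite{BKP}]
  Over any complete lattice, the powerset game from $(b,i)$ is won by
  $\exists$ if $b\sqsubseteq u_i$, and by $\forall$ otherwise.
\end{proposition}

\begin{proof}
  We adapt the two strategies of Theorem~\ref{th:main}. In place of a vertex
  $\vec{a}$, player $\exists$ plays the sets
  \[
    X_j=\{b'\in B_L\mid b'\sqsubseteq f_j(\vec{a}')
      \text{ for some edge }\vec{a}\edge{j}\vec{a}'\}.
  \]
  By (D1) we have $\bigsqcup X_j=a_j$, so the move is legal, and each answer
  $(b',j)$ comes with the edge that she needs next. Player $\forall$ argues as
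  before with $l_j=\bigsqcup X_j$. Now $l_j\not\sqsubseteq a_j$ directly gives
  some $b'\in X_j$ with $b'\not\sqsubseteq a_j$.
\end{proof}

The next statement also follows from the positional determinacy of parity
games~\cite{EJ}, but we do not need that result.

\begin{proposition}[positional strategies]
  \label{pr:positional}
  Both strategies in Theorem~\ref{th:main} can be chosen positional.
\end{proposition}

\begin{proof}
  Well-order the graph built in Lemma~\ref{le:graph} inductively: let
  $(\vec{a},y)\le(\vec{a}',y')$ if $y\sqsubset y'$, or if $y=y'$ and
  $\vec{a}\le\vec{a}'$ in $A_y$. Write $\vec{a}\redge{j}\vec{a}''$ if
  $\vec{a}\edge{j}\vec{a}'\ge\vec{a}''$ for some $\vec{a}'$. We claim that
  (D2) also holds for paths of such steps. Along such a path the last
  component never increases, so it is eventually a constant $y$. From then on,
  a step labelled $m$ gives $y\sqsubseteq z\prec y$ for some $z$, which forces
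  $\eta_m=\nu$, and any other step is a step of the same kind in $A_y$. The
  claim follows by induction on $m$.

  At $(c,k)$, let $\exists$ play the least vertex $\vec{a}$ of the graph for
  $E$ with $c\sqsubseteq f_k(\vec{a})$. At $\vec{l}$, let $\forall$ take the
  least vertex $\vec{a}$ of the graph for $E^{\op}$ with
  $\vec{l}\not\sqsubseteq\vec{a}$, and play some $(b',j)$ with $b'\ll l_j$ and
  $b'\not\sqsubseteq a_j$. For either player, $\vec{u}$ is a candidate for
  $\vec{a}$ at the first turn, and the vertex $\vec{a}'$ found in the proof of
  Theorem~\ref{th:main} is a candidate at the next turn. So the player is
  never stuck, and successive chosen vertices are related by $\redge{j}$,
  where $j$ is the index played between them. By the claim, the player wins
  every infinite play.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

\paragraph{Related work.}
The game and Theorem~\ref{th:main} are due to Baldan, K\"onig, Mika-Michalski
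and Padoan~\cite{BKMP}, whose proof is also the closest to ours. The vertices
built in Lemma~\ref{le:graph} are their $\mu$-approximants, generated as in
their inductive characterisation, and the edges correspond to the moves in
their descent lemma. The use of the way-below relation to pass limit stages,
and of continuity to find a move for $\forall$, is theirs as well. Our
contribution is to isolate (D1) and (D2) as all that either player needs, and
to verify them within the induction that builds the graph. This removes the
ordinal vectors, their truncated orders, the lemmas on updating and comparing
approximants, the successor and limit cases, and the entire ascent lemma.

Certificates for nested fixpoints that do not mention games appear in the
lattice-theoretic progress measures of Hasuo, Shimizu and
C\^{\i}rstea~\cite{HSC}, which are indexed by ordinal vectors. Descent graphs
can be viewed as an index-free form of them. For one fixpoint over a powerset
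lattice, the support orderings of Keiren and Cleaveland~\cite{KC} play a role
similar to that of Lemma~\ref{le:iteration}. Hausmann and Schr\"oder~\cite{HS}
use labelled graphs satisfying the parity condition as witnesses over finite
lattices, but they extract them from winning strategies in the fixpoint game.

Induction on the outermost fixpoint and the appeal to duality are classical
for the $\mu$-calculus over powerset lattices, where complementation provides
the symmetry; see Venema~\cite{Venema}. Dualising the order in fixpoint games
for a single equation is studied by K\"onig and Messing~\cite{KM}. Stacking
graphs along a well-order, and choosing the least available vertex as in
Proposition~\ref{pr:positional}, go back to the signatures of Emerson and
Jutla~\cite{EJ} and are developed in Ohlmann's lexicographic products of
well-ordered graphs~\cite{Ohlmann}.

\paragraph{Future work.}
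The graph of Lemma~\ref{le:graph} contains every stage of every nested
iteration, whereas the strategies work with any descent graph through the
solution. It would be useful to know for which systems over infinite lattices
such a graph has a finite symbolic description.

\end{document}
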